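\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Polyharmonic operators with unbounded potentials]
{A short proof of uniqueness in the inverse boundary problem for
polyharmonic operators with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krupchyk and Uhlmann that a
potential $q\in L^{\frac{n}{2m}}$, $n>2m$, in a bounded open subset of
$\R^n$ is determined by the Dirichlet--to--Neumann map of $(-\Delta)^m+q$.
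A Green operator for the conjugated polyharmonic operator is obtained by
integrating a damped Schr\"odinger propagator in time, and is estimated by
means of the Riesz--Thorin theorem and Sobolev's inequality. No Carleman
estimate, restriction theorem or weighted $L^2$ estimate is used. The
argument is the same for all $m\ge 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge 1$ and $n>2m$ be integers, let $\Omega$ be a bounded open subset
of $\R^n$ with smooth boundary, and let $q\in L^{\frac{n}{2m}}(\Omega)$ be
complex valued. We write
\[
\gamma u=(u,\p_\nu u,\dots,\p_\nu^{m-1}u)|_{\p\Omega},\qquad
\gamma:H^m(\Omega)\to\mathcal H:=\prod_{j=0}^{m-1}H^{m-j-1/2}(\p\Omega),
\]
for the Dirichlet trace, $\nu$ being the outer unit normal, and we put
$H^m_0(\Omega)=\ker\gamma$. The direct problem is considered under the
hypothesis
\begin{itemize}
\item[\textbf{(A)}] $(-\Delta)^m+q:H^m_0(\Omega)\to H^{-m}(\Omega)$ is
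invertible, that is, $0$ does not belong to its spectrum.
\end{itemize}
Each $f\in\mathcal H$ is then the trace of exactly one solution
$u_f\in H^m(\Omega)$ of $((-\Delta)^m+q)u=0$. The Dirichlet--to--Neumann
map $\Lambda_q:\mathcal H\to\mathcal H'$ is given by
$\langle\Lambda_qf,\gamma v\rangle=B_q(u_f,v)$ for $v\in H^m(\Omega)$, where
\begin{equation}\label{eq_form}
B_q(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_\Omega
\p^\alpha u\,\p^\alpha v\,dx+\int_\Omega quv\,dx;
\end{equation}
see Appendix \ref{sec_app}. The inverse problem asks whether $\Lambda_q$
determines $q$.

For $m=1$ the answer is affirmative by Sylvester and Uhlmann \cite{SU} when
$q$ is bounded, by Chanillo \cite{Ch} when $q\in L^{s}$ with $s>n/2$, and by
Lavine and Nachman \cite{LN} when $q\in L^{n/2}$. Other treatments of the
last case are found in \cite{DKS,NS}. They rest on the $L^p$ Carleman
estimate of Kenig, Ruiz and Sogge \cite{KRS}, or on an analogue of it.
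For $m=2$, the first results are those of Isakov \cite{Is} and Ikehata
\cite{Ik}. The scale invariant class $L^{\frac{n}{2m}}$ was reached for all
$m$ by Krupchyk and Uhlmann \cite[Theorem 1.1]{KU}. Our aim is to give a
simpler proof of their result, which reads as follows.

\begin{thm}\label{thm_main}
Suppose that $n>2m$ and that $q_1,q_2\in L^{\frac{n}{2m}}(\Omega)$ both
satisfy \emph{(A)}. Then $\Lambda_{q_1}=\Lambda_{q_2}$ implies $q_1=q_2$.
\end{thm}

As in \cite{SU,LN,KU}, we use complex geometric optics solutions, and the
difficulty is to invert the $m$th power of the conjugated Laplacian
\[
P_\rho=e^{\rho\cdot x}(-\Delta)e^{-\rho\cdot x}
=-\Delta+2\rho\cdot\nabla-|\rho|^2,\qquad \rho\in\R^n\setminus\{0\}.
\]
Throughout the paper,
\[
p=\frac{2n}{n+2m},\qquad p'=\frac{2n}{n-2m}.
\]
The symbols $\|\cdot\|_r$ and $\|\cdot\|_{r\to s}$ denote the norm in
$L^r(\R^n)$ and the operator norm from $L^r(\R^n)$ to $L^s(\R^n)$, and $C$
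stands for constants depending only on $n$ and $m$. What we need about
$P_\rho^m$ is contained in the next result.

\begin{thm}\label{thm_green}
There are operators $G_\rho:L^p(\R^n)\to L^{p'}(\R^n)$,
$\rho\in\R^n\setminus\{0\}$, with $\|G_\rho\|_{p\to p'}\le C$, such that
\begin{itemize}
\item[(i)] $P_\rho^mG_\rho f=f$ in the sense of distributions for every
$f\in L^p(\R^n)$;
\item[(ii)] $\|wG_\rho w\|_{2\to2}\to0$ as $|\rho|\to\infty$, for every
nonnegative $w\in L^{n/m}(\R^n)$.
\end{itemize}
\end{thm}

In \cite{KU} these properties are obtained in three steps. The reciprocal
of the symbol, which fails to be locally integrable for $m\ge2$, is
regularized using a partition of unity and changes of variables near the
characteristic set. Weighted $L^2$ bounds are then deduced from those of
\cite{SU}. Finally, the $L^p$ bound is deduced from the Carleman estimate
of Jerison and Kenig \cite{JK}. A different proof of the $L^p$ bound, for
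the full range of exponents, was given by Jeong, Kwon and Lee \cite{JKL},
using the Stein--Tomas theorem and Bochner--Riesz operators of negative
index.

Here all three steps are replaced by one computation. We move the symbol of
$P_\rho$ away from the real axis by $\eps|\rho|^2$, so that it becomes
elliptic, and write its $(-m)$th power as a Laplace transform. This
expresses the inverse as a time integral of a Schr\"odinger propagator which
is damped in the direction of $\rho$. Owing to the damping, the kernel of
the propagator decays like $|t|^{-(n+1)/2}$ rather than $|t|^{-n/2}$. The
extra half power shows that the inverses converge in norm as $\eps\to0$,
\emph{uniformly in} $\rho$. The limit is $G_\rho$, and it inherits (ii) from
the elliptic operators which approximate it. Apart from basic Fourier
analysis, the only tools in the paper are the Riesz--Thorin theorem, the
Sobolev embedding and trace theorems, and interior elliptic regularity.

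Several of the ideas involved are known. The operator $G_\rho$ is a version
of Faddeev's Green operator \cite{Fa}, and choosing a side of the real axis
according to the sign of $\rho\cdot\xi$ is familiar from his scattering
theory. Estimating a resolvent by integrating a dispersive bound goes back
to Kato \cite{Ka}, and dispersive bounds for parametrices were used to prove
Carleman estimates by Koch and Tataru \cite{KT}. The closest precedent for
Section \ref{sec_disp} is the work of Caro and Ruiz \cite{CR}, where
propagators of the same kind, damped and cut off to a half space in
frequency, yield Strichartz estimates for the time dependent operator
$i\p_t+\Delta+2\rho\cdot\nabla$. The passage from Theorem \ref{thm_green} to
Theorem \ref{thm_main} is standard: it combines the factorization of the
potential due to Lavine and Nachman, see \cite{DKS,KU}, with the choice of
phases in \cite{SU}. Our contribution is the proof of Theorem
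\ref{thm_green} through the approximation estimate of Lemma \ref{lem_key}.

Section \ref{sec_disp} contains the dispersive estimate, and Theorem
\ref{thm_green} is derived from it in Section \ref{sec_green}. The special
solutions are constructed in Section \ref{sec_cgo} and used in Section
\ref{sec_proof} to prove Theorem \ref{thm_main}. The facts needed about the
direct problem are proved in Appendix \ref{sec_app}.

\section{An $L^p$ estimate for a damped Schr\"odinger propagator}
\label{sec_disp}

We use the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Let
$\rho\in\R^n\setminus\{0\}$ and $\tau=|\rho|$. The symbol of $P_\rho$ is
\[
z_0(\xi)=|\xi|^2-\tau^2+2i\rho\cdot\xi.
\]
For $t\in\R\setminus\{0\}$, let $U(t)$ be the Fourier multiplier with symbol
\[
\mathbf 1_{\{t\rho\cdot\xi>0\}}\,e^{itz_0(\xi)}
=\mathbf 1_{\{t\rho\cdot\xi>0\}}\,e^{-2t\rho\cdot\xi}\,
e^{it(|\xi|^2-\tau^2)}.
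\]

\begin{lem}\label{lem_disp}
For $t\neq0$ we have
$\|U(t)\|_{p\to p'}\le |t|^{-m}(\tau^2|t|)^{-m/n}$.
\end{lem}

\begin{proof}
The symbol has modulus at most $1$, so $\|U(t)\|_{2\to2}\le1$. After a
rotation, $\rho=\tau e_1$. Writing $\xi=(\xi_1,\xi')$, we see that the
symbol has the form $h(\xi_1)e^{it|\xi'|^2}$, where
\[
\int_\R|h(\xi_1)|\,d\xi_1=\int_0^\infty e^{-2\tau|t|s}\,ds
=\frac1{2\tau|t|}.
\]
The inverse Fourier transform of $h$ is therefore bounded by
$(4\pi\tau|t|)^{-1}$. That of $e^{it|\xi'|^2}$ is the free Schr\"odinger
kernel on $\R^{n-1}$, which has modulus $(4\pi|t|)^{-(n-1)/2}$. Since $U(t)$
is convolution with the tensor product of these two functions,
\[
\|U(t)\|_{1\to\infty}\le\tau^{-1}|t|^{-(n+1)/2}.
\]
Now $1/p=(1-\theta)/2+\theta$ with $\theta=2m/n\in(0,1)$, and the
Riesz--Thorin theorem gives
\[
\|U(t)\|_{p\to p'}\le\big(\tau^{-1}|t|^{-(n+1)/2}\big)^{2m/n}
=|t|^{-m}(\tau^2|t|)^{-m/n}.\qedhere
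\]
\end{proof}

\section{A Green operator for $P_\rho^m$. Proof of Theorem
\ref{thm_green}}\label{sec_green}

For $\eps>0$, and $\xi$ outside the null set $\{\rho\cdot\xi=0\}$, put
\[
z_\eps(\xi)=z_0(\xi)+i\eps\tau^2\sgn(\rho\cdot\xi).
\]
The added term has the same sign as $\Im z_0$. Hence $|z_\eps|\ge|z_0|>0$
and $|\Im z_\eps|\ge\eps\tau^2$, and consequently
\begin{equation}\label{eq_elliptic}
|\xi|^2+\tau^2\le|\Re z_\eps(\xi)|+2\tau^2\le(1+2/\eps)\,|z_\eps(\xi)|.
\end{equation}
Let $G_{\rho,\eps}$ be the Fourier multiplier with symbol $z_\eps^{-m}$, and
let $J_\tau=(\tau^2-\Delta)^{-m/2}$. By \eqref{eq_elliptic},
\begin{equation}\label{eq_factor}
G_{\rho,\eps}=J_\tau MJ_\tau,\qquad \|M\|_{2\to2}\le(1+2/\eps)^m,
\end{equation}
where $M$ is a Fourier multiplier. Plancherel's theorem, Sobolev's
inequality $\|u\|_{p'}\le C\|(-\Delta)^{m/2}u\|_2$ and duality give
\begin{equation}\label{eq_J}
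\|J_\tau\|_{2\to2}\le\tau^{-m},\qquad
\|J_\tau\|_{p\to2}=\|J_\tau\|_{2\to p'}\le C.
\end{equation}
In particular, $\|G_{\rho,\eps}\|_{p\to p'}\le C(1+2/\eps)^m$. This bound
blows up as $\eps\to0$, but differences behave much better.

\begin{lem}\label{lem_key}
For all $\rho\ne0$ and $0<\delta<\eps$,
\[
\|G_{\rho,\delta}-G_{\rho,\eps}\|_{p\to p'}\le C\eps^{m/n}.
\]
\end{lem}

\begin{proof}
We start from the elementary formula
\[
z^{-m}=c_m\int_0^{\pm\infty}t^{m-1}e^{itz}\,dt,\qquad \pm\Im z>0,
\qquad c_m=\frac{(-i)^m}{(m-1)!},
\]
and take $z=z_\eps(\xi)$. The range of integration is then the half line
$\{t:t\rho\cdot\xi>0\}$, on which $e^{itz_\eps}=e^{-\eps\tau^2|t|}e^{itz_0}$.
Thus, for Schwartz functions $f$ and $g$,
\[
(G_{\rho,\eps}f,g)_{L^2}=c_m\int_\R\sgn(t)\,t^{m-1}e^{-\eps\tau^2|t|}\,
(U(t)f,g)_{L^2}\,dt.
\]
Here we have used Parseval's formula and Fubini's theorem, the integrand
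being dominated by a multiple of
$|t|^{m-1}e^{-\eps\tau^2|t|}|\widehat f(\xi)\widehat g(\xi)|$. Subtract this
identity from the same one for $\delta$, and note that
$0\le e^{-\delta s}-e^{-\eps s}\le1-e^{-\eps s}$ for $s\ge0$. By Lemma
\ref{lem_disp} and the substitution $s=\eps\tau^2|t|$,
\begin{align*}
\|G_{\rho,\delta}-G_{\rho,\eps}\|_{p\to p'}
&\le\int_\R\big(1-e^{-\eps\tau^2|t|}\big)(\tau^2|t|)^{-m/n}\,
\frac{dt}{|t|}\\
&=2\eps^{m/n}\int_0^\infty\frac{1-e^{-s}}{s^{1+m/n}}\,ds.
\end{align*}
The last integral is finite because $0<m/n<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_green}]
By Lemma \ref{lem_key}, $G_{\rho,\delta}$ converges as $\delta\to0$ in the
norm of operators $L^p\to L^{p'}$. We define $G_\rho$ to be the limit. Then
\begin{equation}\label{eq_approx}
\|G_\rho-G_{\rho,\eps}\|_{p\to p'}\le C\eps^{m/n},\qquad\eps>0,
\end{equation}
and the choice $\eps=1$ shows that $\|G_\rho\|_{p\to p'}\le C$.

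(i) If $f$ is a Schwartz function, the Fourier transform of
$P_\rho^mG_{\rho,\delta}f$ is $(z_0/z_\delta)^m\widehat f$. Since
$|z_0/z_\delta|\le1$ and $z_0/z_\delta\to1$ almost everywhere, it tends to
$\widehat f$ in $L^2$. As $G_{\rho,\delta}f\to G_\rho f$ in $L^{p'}$, we get
$P_\rho^mG_\rho f=f$. By density this holds for all $f\in L^p$.

(ii) By H\"older's inequality, multiplication by $w$ satisfies
\begin{equation}\label{eq_holder}
\|w\|_{2\to p}\le\|w\|_{n/m},\qquad \|w\|_{p'\to2}\le\|w\|_{n/m}.
\end{equation}
Splitting $w=\min(w,N)+(w-N)_+$ and using \eqref{eq_J}, we find that
\[
\|wJ_\tau\|_{2\to2}\le N\tau^{-m}+C\|(w-N)_+\|_{n/m},\qquad N>0.
\]
The last term tends to $0$ as $N\to\infty$, so $\|wJ_\tau\|_{2\to2}\to0$ as
$\tau\to\infty$. Since $J_\tau w$ is the adjoint of $wJ_\tau$, it follows
from \eqref{eq_factor}, \eqref{eq_approx} and \eqref{eq_holder} that
\[
\|wG_\rho w\|_{2\to2}\le(1+2/\eps)^m\|wJ_\tau\|_{2\to2}^2
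+C\eps^{m/n}\|w\|_{n/m}^2.
\]
Let first $\tau\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{rem}
The argument for (i) also gives $G_\rho P_\rho^mu=u$ for Schwartz functions
$u$. Hence the Carleman estimate
\[
\|e^{\rho\cdot x}\varphi\|_{p'}\le
C\|e^{\rho\cdot x}(-\Delta)^m\varphi\|_p,\qquad \varphi\in C_0^\infty(\R^n),
\]
which is an ingredient of the proof in \cite{KU}, is a consequence of ours.
We shall not need it.
\end{rem}

\section{Complex geometric optics solutions}\label{sec_cgo}

From now on potentials are extended by zero outside $\Omega$. Let
$w\in L^{n/m}(\R^n)$ be nonnegative and vanish outside $\Omega$. Since
$n/m>2$ and $\Omega$ is bounded, we also have $w\in L^2(\R^n)$.

\begin{prop}\label{prop_cgo}
Let $|q|\le w^2$, and let $\rho,\eta\in\R^n$ satisfy $\rho\cdot\eta=0$ and
$|\rho|=|\eta|$. If $|\rho|$ is large enough, the equation
$((-\Delta)^m+q)u=0$ in $\Omega$ has a solution
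\[
u=e^{-\rho\cdot x}(e^{i\eta\cdot x}+r)\in H^m(\Omega)
\]
such that $\|wr\|_2\to0$ as $|\rho|\to\infty$, uniformly in $\eta$.
\end{prop}

\begin{proof}
Write $q=w^2\sigma$ with $|\sigma|\le1$, and put $a=e^{i\eta\cdot x}$ and
$K=wG_\rho w$. We have $P_\rho a=z_0(\eta)a=0$. By Theorem
\ref{thm_green}~(ii), $\|K\|_{2\to2}\le1/2$ when $|\rho|$ is large. The
Neumann series then provides $v\in L^2(\R^n)$ with
\[
v+K(\sigma v)=wa,\qquad\|v\|_2\le2\|w\|_2.
\]
By \eqref{eq_holder}, $w\sigma v\in L^p$, and we set
$r=-G_\rho(w\sigma v)\in L^{p'}$. Then $wr=-K(\sigma v)$, so that
\[
w(a+r)=v,\qquad \|wr\|_2\le2\|K\|_{2\to2}\|w\|_2\to0 .
\]
Theorem \ref{thm_green}~(i) yields
\[
P_\rho^m(a+r)=-w\sigma v=-q(a+r),
\]
which means that $u=e^{-\rho\cdot x}(a+r)$ solves $(-\Delta)^mu=-qu$ in all
of $\R^n$. Finally,
$qu=e^{-\rho\cdot x}w\sigma v\in L^p(\R^n)\subset H^{-m}(\R^n)$, because $w$
has compact support. Interior regularity for the elliptic operator
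$(-\Delta)^m$ gives $u\in H^m_{\mathrm{loc}}(\R^n)$, and so
$u|_\Omega\in H^m(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We use the same weight $w=(|q_1|+|q_2|)^{1/2}\in L^{n/m}(\R^n)$ for both
potentials. Fix $k\in\R^n$. Since $n\ge3$, there are orthonormal vectors
$\omega_1,\omega_2$ perpendicular to $k$. For $\tau>|k|/2$, let
\[
\rho_1=-\rho_2=\tau\omega_1,\qquad
\eta_1=-\frac k2+\sqrt{\tau^2-\frac{|k|^2}4}\;\omega_2,\qquad
\eta_2=-k-\eta_1.
\]
Then $\rho_j\cdot\eta_j=0$ and $|\rho_j|=|\eta_j|=\tau$. For large $\tau$,
Proposition \ref{prop_cgo} supplies solutions
$u_j=e^{-\rho_j\cdot x}(e^{i\eta_j\cdot x}+r_j)\in H^m(\Omega)$ of
$((-\Delta)^m+q_j)u_j=0$, $j=1,2$. Lemma \ref{lem_identity} below shows that
\[
\int_\Omega(q_1-q_2)\big(e^{-ik\cdot x}+e^{i\eta_2\cdot x}r_1
+e^{i\eta_1\cdot x}r_2+r_1r_2\big)\,dx=0.
\]
Since $|q_1-q_2|\le w^2$, the Cauchy--Schwarz inequality gives
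\[
|\widehat{q_1}(k)-\widehat{q_2}(k)|
\le\|w\|_2\big(\|wr_1\|_2+\|wr_2\|_2\big)+\|wr_1\|_2\|wr_2\|_2.
\]
The right hand side tends to $0$ as $\tau\to\infty$. Thus the integrable
functions $q_1$ and $q_2$ have the same Fourier transform, and $q_1=q_2$.
\qed

\appendix

\section{The Dirichlet--to--Neumann map and the integral identity}
\label{sec_app}

This appendix is standard. By the trace theorem, $\gamma$ is bounded, has a
bounded right inverse, and its kernel $H_0^m(\Omega)$ is the closure of
$C_0^\infty(\Omega)$ in $H^m(\Omega)$; see \cite[Chapter 9]{Gr}. The
symmetric bilinear form \eqref{eq_form} is bounded on $H^m(\Omega)$, by
H\"older's inequality and the embedding $H^m(\Omega)\subset L^{p'}(\Omega)$.
Since
$(-\Delta)^m=(-1)^m\sum_{|\alpha|=m}\frac{m!}{\alpha!}\p^{2\alpha}$, a
function $u\in H^m(\Omega)$ solves $((-\Delta)^m+q)u=0$ in $\Omega$ precisely
when
\begin{equation}\label{eq_weak}
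B_q(u,\varphi)=0\quad\text{for all }\varphi\in H^m_0(\Omega).
\end{equation}
Given $f\in\mathcal H$, choose $F\in H^m(\Omega)$ with $\gamma F=f$. By (A),
there is exactly one $\psi\in H_0^m(\Omega)$ for which $u_f=F+\psi$ satisfies
\eqref{eq_weak}. By \eqref{eq_weak}, $B_q(u_f,v)$ depends on $v$ only through
$\gamma v$, so $\Lambda_q$ is well defined. It is the map considered in
\cite{KU}, where the definition is written with $\overline v$ in place of
$v$.

\begin{lem}\label{lem_identity}
Let $q_1,q_2\in L^{\frac n{2m}}(\Omega)$ satisfy \emph{(A)}, and let
$\Lambda_{q_1}=\Lambda_{q_2}$. If $u_j\in H^m(\Omega)$ solves
$((-\Delta)^m+q_j)u_j=0$ in $\Omega$, $j=1,2$, then
\[
\int_\Omega(q_1-q_2)u_1u_2\,dx=0.
\]
\end{lem}

\begin{proof}
Let $\tilde u\in H^m(\Omega)$ be the solution for the potential $q_2$ with
$\gamma\tilde u=\gamma u_1$. Then
\[
B_{q_1}(u_1,u_2)=\langle\Lambda_{q_1}\gamma u_1,\gamma u_2\rangle
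=\langle\Lambda_{q_2}\gamma u_1,\gamma u_2\rangle
=B_{q_2}(\tilde u,u_2)=B_{q_2}(u_1,u_2).
\]
The last equality follows from the symmetry of $B_{q_2}$ and from
\eqref{eq_weak} for $u_2$, with $\varphi=\tilde u-u_1$. The difference of the
first and last members is the integral in the statement.
\end{proof}

\end{document}
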